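\documentclass[11pt,letterpaper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ep}{\varepsilon}

\title{Non-commuting products need not be monochromatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $5$-coloring of a sufficiently non-commutative amenable group in which any eight elements whose products in all orders are monochromatic must commute. This answers a question of Bergelson and McCutcheon in the negative, and shows that the non-commutative Schur theorem does not extend to a Folkman theorem, either for amenable groups or for finite groups. The group is metabelian of exponent $4$, and the coloring comes from an exact parity identity built on van Kampen's obstruction to drawing $K_{3,3}$ in the plane.
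\end{abstract}

\maketitle

\section{Introduction}

Our subject is a question of Bergelson and McCutcheon about Folkman's theorem in non-abelian groups. By a \textbf{product} of elements $x_1,\dots,x_k$ of a group we mean an element $x_{i_1}\cdots x_{i_m}$, where $m\geq 1$ and the indices are distinct but may come in any order. The products are \textbf{distinct} if different sequences of indices give different elements. Let $FC(G)$ be the subgroup of elements of $G$ with finitely many conjugates. As in \cite{Bowen}, we call $G$ \textbf{sufficiently non-commutative} when $FC(G)$ has infinite index.

\begin{question}[\cite{BM98}; see \cite{Bowen}, Question 1.2]\label{q:BM}
Let $G$ be a sufficiently non-commutative group and let $k\geq 2$. Does every finite coloring of $G$ admit elements $x_1,\dots,x_k$ whose products are distinct and all have the same color?
\end{question}

If distinctness is dropped and the group is abelian, this is Folkman's theorem \cite{GRS}. When $k=2$ one is asking for a monochromatic set $\{x,y,xy,yx\}$ with $xy\neq yx$, and Bergelson and McCutcheon \cite{BM98,BM07} found such sets in amenable groups. Bergelson and Tao \cite{BT} obtained a density version for finite quasirandom groups. Sanders \cite{Sanders} then showed that in any $r$-coloring of any finite group, the set $\{x,y,xy,yx\}$ is monochromatic for a proportion at least $c_r>0$ of the pairs $(x,y)$.

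For larger $k$ the evidence has pointed the same way. Bergelson, Christopherson, Robertson and Zorin-Kranich \cite{BCRZ} proved that, in a countable minimally almost periodic amenable group, every set of positive two-sided density contains all products of a suitable sequence in which the indices first increase and then decrease. The work closest to ours is that of Bowen \cite{Bowen}. For every $k$ and every finite coloring of an infinite amenable group, he finds a set of $k$-tuples, of positive measure in an iterated sense, for which a large family of products is monochromatic. When $k=3$ his family contains ten of the fifteen products.

We show that the answer to Question \ref{q:BM} is nevertheless no, even for amenable groups.

\begin{theorem}\label{thm:main}
There is a countable, sufficiently non-commutative, metabelian group $G$ of exponent $4$ with the following properties.
\begin{enumerate}
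\item There is a $5$-coloring of $G$ such that whenever the products of $x_1,\dots,x_8$ are monochromatic, the elements $x_1,\dots,x_8$ commute with one another. In fact they all lie in a fixed abelian subgroup $N$ of infinite index.
\item There is a $2$-coloring of $G$ for which no elements $x_1,\dots,x_{25}$ have products that are both monochromatic and distinct.
\end{enumerate}
\end{theorem}

The group and both colorings are explicit. The failure is not caused by a lack of non-commutativity: the products of the generators of $G$ are distinct, and by \cite[Theorem 1.3]{Bowen} and Lemma \ref{lem:group} below, every finite coloring of $G$ has a monochromatic set $\{x,y,xy,yx\}$ with $xy\neq yx$. Note also that $N$ is null for every invariant finitely additive probability measure on $G$. Hence Bowen's theorem cannot be extended to all products, even if one asks only for a positive measure set of tuples and says nothing about distinctness.

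The same coloring shows that Sanders' theorem has no analogue for eight variables, and that torsion is not essential to the example.

\begin{prop}\label{prop:finite}
For every $n$ there is a $5$-colored finite group $G_n$ such that:
\begin{enumerate}
\item two random elements of $G_n$ commute with probability at most $3\cdot 2^{-n}$;
\item the tuples in $G_n^8$ with monochromatic products make up a proportion $2^{-8n}$ of all tuples, and each of them consists of commuting elements.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:torsionfree}
There is a torsion-free, sufficiently non-commutative, metabelian group satisfying the conclusion of Theorem \ref{thm:main}(1).
\end{prop}

Our results say nothing about $3\leq k\leq 7$, and they do not decide whether free groups are also counterexamples. We return to these points in Section \ref{sec:questions}.

\subsection{Techniques}

A classical way to forbid a monochromatic pattern, going back to the work of Rado \cite{Rado} and Straus \cite{Straus} on inhomogeneous equations, is to find a coloring whose values on the pattern satisfy a linear relation with coefficients summing to zero and with non-zero right side. No such relation can hold for all tuples here, since Folkman's theorem supplies commuting monochromatic ones. We will find a relation whose right side detects linear independence in the quotient $G/N$, which is a vector space over $\F$. Since $N$ is abelian, it will be easy to arrange for this independence to hold whenever the tuple does not commute.

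The relation originates in the fact, due to van Kampen \cite{vK} (see also \cite{Kleitman}), that in any generic planar drawing of $K_{3,3}$ the number of crossings between disjoint edges is odd. In Section \ref{sec:warmup} we use this parity to obtain a relation among the rearrangements of six words with no repeated letters. The last letters of three of the words and the first letters of the other three play the role of the vertices of $K_{3,3}$.

Elements of a group do involve repeated letters, and we remove them algebraically. We expand a word as a sum over its subwords, with coefficients in a ring where every subword containing a repeated letter contributes zero. This is in the spirit of Milnor's reduced Magnus expansion \cite{Milnor}. Summing over all ways of deleting some of the six factors then cancels every subword that misses one of them.

The main difficulty is to carry this out with a function that is well defined on a group in which $N$ is abelian. An element of our group records which steps a walk in the infinite cube takes, but not the order in which it takes them. It turns out that we need just one bit of information about that order, namely whether a step comes before or after a distinguished seventh factor $z$. We choose $z$ to be the only factor that changes a certain coordinate $r$ of the cube, so that this bit can be read from the position of the step, up to a shift that is the same in every rearrangement. Finally, $r$ is taken to be the largest coordinate that is changed, so that the coloring can recover it from each product separately.

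\section{Notation and preliminaries}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and $S_3$ is the group of permutations of $[3]$. Let $V$ be the vector space over $\F$ with basis $e_1,e_2,\dots$, and let $V_n$ be the span of $e_1,\dots,e_n$, so that $V_0=\{0\}$. The coefficient of $e_s$ in $v\in V$ is denoted by $v(s)$.

\subsection{Walks in the cube}

An \textbf{arc} is a pair $(v,s)\in V\times\N$, thought of as the step from $v$ to $v+e_s$. We call $s$ its \textbf{direction}. If $E$ is a set of arcs and $a\in V$, then $a+E=\{(a+v,s):(v,s)\in E\}$. The pairs $(a,E)$, with $a\in V$ and $E$ a finite set of arcs, form a group under
\[
(a,E)(a',E')=\bigl(a+a',\;E\mathbin{\triangle}(a+E')\bigr).
\]
The pairs with $a=0$ form an abelian subgroup of exponent $2$ which contains every square. In particular, every fourth power is trivial.

\begin{definition}
Let $G$ be the group generated by the elements $g_s=(e_s,\{(0,s)\})$ for $s\in\N$, and let $G_n$ be the subgroup generated by $g_1,\dots,g_n$. We write elements of $G$ as $g=(\bar g,E(g))$, and set $N=\{g\in G:\bar g=0\}$.
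\end{definition}

This is the image of the mod $2$ Magnus embedding \cite{Magnus}, so $G$ is $F/(F^2)^2$ with $F$ free of countable rank, where $H^2$ denotes the subgroup generated by the squares in $H$. We will not need this identification.

Since $g_s^{-1}=g_s^3$, every $g\in G$ can be written as $g_{s_1}\cdots g_{s_n}$. We then say that the word $s_1\cdots s_n$ \textbf{represents} $g$. Put
\begin{equation}\label{eq:walk}
v_p=e_{s_1}+\dots+e_{s_{p-1}}.
\end{equation}
Then $\bar g=v_{n+1}$, and $E(g)$ is the set of arcs that occur an odd number of times in the list $(v_1,s_1),\dots,(v_n,s_n)$. Comparing both sides with the number of occurrences of $s$ in the word, we see that
\begin{equation}\label{eq:parity}
|\{v:(v,s)\in E(g)\}|\equiv \bar g(s)\pmod 2.
\end{equation}

\begin{lemma}\label{lem:group}
The group $G$ has the following properties.
\begin{enumerate}
\item The map $g\mapsto\bar g$ is a homomorphism onto $V$ with abelian kernel $N$. Each $G_n$ is finite and maps onto $V_n$. Thus $G$ is metabelian, locally finite and amenable, and it has exponent $4$.
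\item If $gh=hg$, then $\bar g$ and $\bar h$ are linearly dependent.
\item $FC(G)\subseteq N$, and so $G$ is sufficiently non-commutative.
\item For every $k$, the products of $g_1,\dots,g_k$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the definitions, since elements of $G_n$ only involve arcs in $V_n\times[n]$ and $g_s^2\neq 1$.

For (2), fix $s,s'\in\N$ and let $\phi(g)\in\F$ be the sum of $v(s')$ over all $v$ with $(v,s)\in E(g)$. By \eqref{eq:parity},
\[
\phi(gh)=\phi(g)+\phi(h)+\bar g(s')\bar h(s).
\]
If $gh=hg$, it follows that $\bar g(s')\bar h(s)=\bar h(s')\bar g(s)$ for all $s$ and $s'$, which means that $\bar g$ and $\bar h$ are dependent.

If $g\notin N$, then by (2) the centralizer of $g$ maps into $\{0,\bar g\}$, so it has infinite index. This gives (3).

Finally, if a word with distinct letters represents $g$, then $E(g)$ has exactly one arc $(v,s)$ for each letter $s$ of the word, and the support of $v$ is the set of letters preceding $s$. So $g$ determines the word, proving (4).
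\end{proof}

\subsection{The group algebra}

Let $R=\F[V]$. This commutative ring has basis $\{X^v:v\in V\}$, with $X^vX^{v'}=X^{v+v'}$. The elements $t_s=1+X^{e_s}$ satisfy
\begin{equation}\label{eq:t}
t_s^2=0,\qquad X^{e_s}t_s=t_s,\qquad X^{e_s}=1+t_s.
\end{equation}
Let $\tau:R\to\F$ be the linear map that takes the coefficient of $X^0$. If $a_1,\dots,a_m\in V$ are linearly independent, then only the empty subset of them sums to zero, and hence
\begin{equation}\label{eq:tau}
\tau\Bigl(\prod_{i=1}^m(1+X^{a_i})\Bigr)=1.
\end{equation}

\section{Warm-up: words without repeated letters}\label{sec:warmup}

The parity behind Theorem \ref{thm:main} is easiest to see when no letter is repeated. We treat that situation here, and reduce to it in the next section. All sums in this section are taken in $\F$.

\begin{definition}
A \textbf{signed letter} is a pair $\lambda=(s,\ep)\in\N\times\F$. We call $s$ its \textbf{direction} and $\ep$ its \textbf{side}, and we write $\lambda^*=(s,\ep+1)$. A \textbf{signed word} is a finite sequence $U$ of signed letters, and $U^*$ is obtained by applying $*$ to each letter, keeping their order.

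Given four signed letters, define $T(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\in\F$ as follows. If two of the directions are equal, the value is $0$. Otherwise, list the letters in order of increasing direction and multiply the sides of the first and the third. For a signed word, set
\[
\psi(\lambda_1\cdots\lambda_n)=\sum_{p=1}^{n-1}T(\lambda_1,\lambda_p,\lambda_{p+1},\lambda_n).
\]
\end{definition}

The function $T$ is symmetric in its four arguments. The terms $p=1$ and $p=n-1$ of $\psi$ vanish, so $\psi$ is zero on words of length less than $4$.

\begin{lemma}\label{lem:K33}
If the signed letters $\lambda_1,\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3$ have six different directions, then
\[
\sum_{i\neq i'}\ \sum_{j\neq j'}T(\mu_j,\lambda_i,\mu_{j'}^*,\lambda_{i'}^*)=1,
\]
where the sums run over ordered pairs of distinct elements of $[3]$.
\end{lemma}

\begin{proof}
Split the $36$ terms into nine groups of four according to the unordered pairs $\{i,i'\}$ and $\{j,j'\}$. Within a group the four directions are fixed, and a term is specified by choosing which of the two $\lambda$'s and which of the two $\mu$'s receives a star.

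List the four letters of a group by increasing direction, and call the group \textbf{alternating} if $\lambda$'s and $\mu$'s alternate in this list. In an alternating group the first and third letters are both $\lambda$'s or both $\mu$'s. The value of $T$ is then independent of one of our two choices, so the group sums to $0$. In any other group, one of the first and third letters is a $\lambda$ and the other is a $\mu$. Their sides then run independently over $\F$, so the group sums to $1$.

It remains to check that the number of alternating groups is even. Fix $\{i,i'\}$, and suppose that exactly $c$ of the three $\mu$'s have direction between those of $\lambda_i$ and $\lambda_{i'}$. Then exactly $c(3-c)$ pairs $\{j,j'\}$ give an alternating group, and $c(3-c)$ is even.
\end{proof}

\begin{remark}
Place the six letters around a circle in order of direction, and join each $\lambda_i$ to each $\mu_j$ by a chord. A group that is not alternating accounts for exactly one crossing pair of chords, and an alternating group accounts for none. So Lemma \ref{lem:K33} is van Kampen's parity statement for this drawing of $K_{3,3}$.
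\end{remark}

\begin{lemma}\label{lem:words}
Let $P_1,P_2,P_3,Q_1,Q_2,Q_3$ be non-empty signed words and let $M$ be a possibly empty one. Suppose that no direction occurs twice in the concatenation of these seven words. Then
\[
\sum_{\sigma,\pi\in S_3}\psi\bigl(Q_{\pi(1)}P_{\sigma(1)}P_{\sigma(2)}\,M\,Q_{\pi(2)}^*Q_{\pi(3)}^*P_{\sigma(3)}^*\bigr)=
\begin{cases}
1&\text{if $M$ is empty},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the last letter of $P_i$ and let $\mu_j$ be the first letter of $Q_j$. Fix the values $j=\pi(1)$ and $i'=\sigma(3)$. The corresponding four words have the form $UMU'$, where
\[
U=Q_jP_{\sigma(1)}P_{\sigma(2)}\qquad\text{and}\qquad U'=Q_{\pi(2)}^*Q_{\pi(3)}^*P_{i'}^*
\]
can each be chosen in two ways, independently. All four words begin with $\mu_j$ and end with $\lambda_{i'}^*$. Thus $\psi(UMU')$ is the sum of $T(\mu_j,\alpha,\beta,\lambda_{i'}^*)$ over the pairs $(\alpha,\beta)$ of adjacent letters in $UMU'$.

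If $M$ is non-empty, then the pairs inside $UM$ do not depend on $U'$, and the remaining pairs do not depend on $U$. Every contribution therefore appears an even number of times among the four words, and the sum is $0$.

If $M$ is empty, then the pairs inside $U$ and the pairs inside $U'$ cancel in the same way. What is left is the pair formed by the last letter of $U$ and the first letter of $U'$. Summing over $j$ and $i'$ as well, we obtain
\[
\sum_{\sigma,\pi\in S_3}T\bigl(\mu_{\pi(1)},\lambda_{\sigma(2)},\mu_{\pi(2)}^*,\lambda_{\sigma(3)}^*\bigr).
\]
Both $(\sigma(2),\sigma(3))$ and $(\pi(1),\pi(2))$ run once through the ordered pairs of distinct elements of $[3]$, so this equals $1$ by Lemma \ref{lem:K33}.
\end{proof}

\section{A parity identity in \texorpdfstring{$G$}{G}}\label{sec:identity}

We now transfer Lemma \ref{lem:words} to arbitrary elements of $G$. Fix $r\in\N$ throughout this section.

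\begin{definition}\label{def:Psi}
For $g\in G$, define $\Psi_r(g)\in R$ by
\[
\Psi_r(g)=\sum u_1(r)\,u_3(r)\,X^{u_1+u_2+u_3+u_4}\,t_{d_1}t_{d_2}t_{d_3}t_{d_4},
\]
where the sum is over all quadruples of arcs $(u_1,d_1),\dots,(u_4,d_4)\in E(g)$ with $d_1<d_2<d_3<d_4$.
\end{definition}

\subsection{Expanding over subwords}

The definition of $\Psi_r(g)$ involves only the set $E(g)$. Our next lemma shows that it can also be computed from the subwords of any word representing $g$.

Given a word $w=s_1\cdots s_n$, define $v_p$ by \eqref{eq:walk}, and attach to the position $p$ the signed letter
\[
\lambda_p=(s_p,v_p(r)).
\]
The side of $\lambda_p$ is thus the parity of the number of occurrences of $r$ before position $p$. For $S\subseteq[n]$, let $w|_S$ be the signed word formed by the $\lambda_p$ with $p\in S$, in their original order, and let $t_S=\prod_{p\in S}t_{s_p}$. By \eqref{eq:t}, we have $t_S=0$ whenever $w|_S$ repeats a direction.

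\begin{lemma}\label{lem:expand}
If $w=s_1\cdots s_n$ represents $g$, then
\[
\Psi_r(g)=\sum_{S\subseteq[n]}\psi(w|_S)\,t_S.
\]
\end{lemma}

\begin{proof}
As $R$ has characteristic $2$, we may let each of the four arcs in Definition \ref{def:Psi} run through the list $(v_1,s_1),\dots,(v_n,s_n)$ instead of through $E(g)$. Each set of four positions with distinct directions then occurs exactly once. Ordering these by position, and recalling that $T$ is symmetric and vanishes when a direction is repeated, we get
\begin{equation}\label{eq:positions}
\Psi_r(g)=\sum_{p_1<p_2<p_3<p_4}T(\lambda_{p_1},\lambda_{p_2},\lambda_{p_3},\lambda_{p_4})\,X^{v_{p_1}+v_{p_2}+v_{p_3}+v_{p_4}}\,t_{\{p_1,p_2,p_3,p_4\}}.
\end{equation}
Now $v_{p_1}+v_{p_2}$ is the sum of $e_{s_p}$ over $p_1\leq p<p_2$, and $v_{p_3}+v_{p_4}$ is the sum over $p_3\leq p<p_4$. By \eqref{eq:t}, the factors of the power of $X$ coming from $p=p_1$ and $p=p_3$ are absorbed by $t_{\{p_1,p_2,p_3,p_4\}}$. Therefore
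\[
X^{v_{p_1}+v_{p_2}+v_{p_3}+v_{p_4}}\,t_{\{p_1,p_2,p_3,p_4\}}
=t_{\{p_1,p_2,p_3,p_4\}}\prod_{p_1<p<p_2}(1+t_{s_p})\prod_{p_3<p<p_4}(1+t_{s_p}).
\]
The right side is the sum of $t_S$ over all sets $S$ whose least element is $p_1$, whose greatest element is $p_4$, and in which $p_2$ and $p_3$ are consecutive elements.

Substitute this into \eqref{eq:positions} and collect the terms belonging to a given $S$. We obtain $t_S$ multiplied by the sum of $T(\lambda_{\min S},\lambda_{p_2},\lambda_{p_3},\lambda_{\max S})$ over all consecutive $p_2,p_3\in S$ with $\min S<p_2<p_3<\max S$. This sum is $\psi(w|_S)$.
\end{proof}

\subsection{The identity}

Let $x_1,x_2,x_3,y_1,y_2,y_3,z\in G$. For $\sigma,\pi\in S_3$ and $I,J\subseteq[3]$, let $W(\sigma,\pi,I,J)\in G$ be obtained from the expression
\begin{equation}\label{eq:W}
y_{\pi(1)}\,x_{\sigma(1)}\,x_{\sigma(2)}\;z\;y_{\pi(2)}\,y_{\pi(3)}\,x_{\sigma(3)}
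\end{equation}
by deleting the factors $x_i$ with $i\in I$ and the factors $y_j$ with $j\in J$. The factor $z$ is never deleted.

\begin{prop}\label{prop:identity}
Suppose that $\bar z(r)=1$ and that $\bar x_i(r)=\bar y_i(r)=0$ for all $i\in[3]$. Then
\[
\sum_{\sigma,\pi\in S_3}\ \sum_{I,J\subseteq[3]}\Psi_r\bigl(W(\sigma,\pi,I,J)\bigr)=\prod_{i=1}^3(1+X^{\bar x_i})(1+X^{\bar y_i}).
\]
\end{prop}

\begin{proof}
Choose a word representing each of the seven elements, and let $\Omega$ be the disjoint union of their sets of positions. We refer to the words for the $x_i$ and the $y_j$ as the six \textbf{outer words}. Each position in $\Omega$ carries a signed letter, computed within its own word. Given $S\subseteq\Omega$, let $P_i(S)$, $Q_j(S)$ and $M(S)$ be the signed words that $S$ selects from the words for $x_i$, $y_j$ and $z$ respectively. Let $t_S$ be the product of the $t_s$ over the letters at the positions in $S$.

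Represent $W(\sigma,\pi,I,J)$ by concatenating the words of its factors. The side of a position in this concatenation is its side in its own word, plus the number of occurrences of $r$ in the words of the earlier factors. By hypothesis, $r$ occurs an even number of times in each outer word and an odd number of times in the word for $z$. So the side is changed exactly for the factors to the right of $z$, whichever factors have been deleted. Lemma \ref{lem:expand} now gives
\begin{equation}\label{eq:onew}
\Psi_r\bigl(W(\sigma,\pi,I,J)\bigr)=\sum_S\psi_{\sigma,\pi}(S)\,t_S,
\end{equation}
where $S$ runs over the subsets of $\Omega$ that avoid the words of the deleted factors, and
\[
\psi_{\sigma,\pi}(S)=\psi\bigl(Q_{\pi(1)}(S)P_{\sigma(1)}(S)P_{\sigma(2)}(S)\,M(S)\,Q_{\pi(2)}(S)^*Q_{\pi(3)}(S)^*P_{\sigma(3)}(S)^*\bigr).
\]

The summand in \eqref{eq:onew} does not depend on $I$ or $J$. When we sum over $I$ and $J$, a set $S$ that misses exactly $m$ of the outer words is counted $2^m$ times, so only the sets meeting all six survive. The left side of the proposition is therefore
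\[
\sum_{\substack{S\subseteq\Omega\\ S\text{ meets every outer word}}}t_S\sum_{\sigma,\pi\in S_3}\psi_{\sigma,\pi}(S).
\]
If $t_S\neq 0$, then the positions in $S$ have distinct directions and Lemma \ref{lem:words} applies. It shows that the inner sum is $1$ if $S$ avoids the word for $z$, and $0$ otherwise.

We are left with the sum of $t_S$ over all ways of choosing a non-empty set of positions in each outer word. This is a product of six sums. If $s_1\cdots s_n$ represents $x$, the corresponding sum is
\[
\sum_{\emptyset\neq S\subseteq[n]}t_S=1+\prod_{p=1}^n(1+t_{s_p})=1+X^{\bar x},
\]
and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:group}, it only remains to construct the two colorings. For $g\notin N$, let $r(g)$ be the largest $s$ with $\bar g(s)=1$. Define $\chi:G\to\F$ by
\[
\chi(g)=
\begin{cases}
\tau\bigl(\Psi_{r(g)}(g)\bigr)&\text{if }g\notin N,\\
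0&\text{if }g\in N.
\end{cases}
\]
Concretely, if $g\notin N$ and $r=r(g)$, then $\chi(g)$ is the parity of the number of quadruples of arcs $(u_1,d_1),\dots,(u_4,d_4)\in E(g)$ such that
\[
d_1<d_2<d_3<d_4,\qquad u_1(r)=u_3(r)=1,\qquad u_1+u_2+u_3+u_4\in\operatorname{span}(e_{d_1},\dots,e_{d_4}).
\]
Both parts of the theorem rest on the following consequence of Proposition \ref{prop:identity}.

\begin{lemma}\label{lem:seven}
Let $z\in G\setminus N$ and $r=r(z)$. Suppose that $h_1,\dots,h_6\in G$ are such that $\bar h_1,\dots,\bar h_6$ are linearly independent elements of $V_{r-1}$. Then $\chi$ is not constant on the products of $z,h_1,\dots,h_6$.
\end{lemma}

\begin{proof}
Form the elements $W=W(\sigma,\pi,I,J)$ of \eqref{eq:W}, with $(h_1,\dots,h_6)$ in the role of $(x_1,x_2,x_3,y_1,y_2,y_3)$. Each of them is a product of $z,h_1,\dots,h_6$ and satisfies $\overline W\in\bar z+V_{r-1}$. Hence $r(W)=r$ and $\chi(W)=\tau(\Psi_r(W))$. Applying $\tau$ to Proposition \ref{prop:identity} and using \eqref{eq:tau}, we find that
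\[
\sum_{\sigma,\pi,I,J}\chi\bigl(W(\sigma,\pi,I,J)\bigr)=\tau\Bigl(\prod_{i=1}^6(1+X^{\bar h_i})\Bigr)=1.
\]
The sum on the left has $36\cdot 64$ terms, so it would vanish if they were all equal.
\end{proof}

\subsection{Five colors}

To apply Lemma \ref{lem:seven} to as few as eight elements, we add a second bit to the coloring. For $g\notin N$ and $r=r(g)$, let $\kappa(g)\in\F$ be the parity of the number of arcs $(v,r)\in E(g)$ with $v(r)=1$.

\begin{claim}\label{claim:three}
If $x,y,z\notin N$ satisfy $r(x)=r(y)=r(z)$ and $\kappa(x)=\kappa(y)=\kappa(z)$, then $xyz\notin N$ and $\kappa(xyz)\neq\kappa(x)$.
\end{claim}

\begin{proof}
Suppose that $r(g)=r$, and that the letter $r$ occurs $m$ times in a word representing $g$. Then $m$ is odd. The arcs $(v,r)$ corresponding to these occurrences have $v(r)=0,1,0,1,\dots$ in turn, so $\kappa(g)\equiv\lfloor m/2\rfloor\pmod 2$. In other words, $\kappa(g)$ is $0$ when $m\equiv 1\pmod 4$ and $1$ when $m\equiv -1\pmod 4$.

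Now let $r$ be the common value of $r(x),r(y),r(z)$. The vector $\bar x+\bar y+\bar z$ lies in $V_r$ and has $r$th coordinate $1$, so $r(xyz)=r$. The counts $m$ for $x$, $y$ and $z$ are all congruent modulo $4$ to the same $\ep\in\{1,-1\}$, and the count for the concatenation of their words is congruent to $3\ep\equiv-\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $N$ be one color class, and give each $g\notin N$ the color $(\kappa(g),\chi(g))\in\F^2$. Suppose that the products of $x_1,\dots,x_8$ are monochromatic. If they lie in $N$ we are done, so assume that none of them does. Every non-empty subset of $\bar x_1,\dots,\bar x_8$ then has non-zero sum, and so these vectors are linearly independent.

Let $r=\max_i r(x_i)$. By Claim \ref{claim:three}, at most two indices $i$ have $r(x_i)=r$. We may therefore choose, among $x_1,\dots,x_8$, an element $z$ with $r(z)=r$ and six others whose images lie in $V_{r-1}$. By Lemma \ref{lem:seven}, $\chi$ is not constant on the products of these seven elements, a contradiction.
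\end{proof}

\subsection{Two colors}

With more elements available, we can do without both $\kappa$ and the extra color for $N$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We color $G$ by $\chi$. Suppose that the products of $x_1,\dots,x_{25}$ are distinct. These elements cannot all lie in the abelian group $N$. Among those outside $N$, choose one, $z$, for which $r=r(z)$ is largest. Then every $\bar x_i$ lies in $V_r$.

Of the other $24$ elements, keep those with $\bar x_i(r)=0$, and multiply those with $\bar x_i(r)=1$ together in disjoint pairs, discarding at most one. This yields at least twelve products $h_1,\dots,h_{12}$, on pairwise disjoint sets of indices, with $\bar h_i\in V_{r-1}$.

At least one of the families $\bar h_1,\dots,\bar h_6$ and $\bar h_7,\dots,\bar h_{12}$ is linearly independent. Otherwise we would find a product $h$ of $h_1,\dots,h_6$ and a product $h'$ of $h_7,\dots,h_{12}$ which both lie in $N$, and the equation $hh'=h'h$ would contradict distinctness. Applying Lemma \ref{lem:seven} to $z$ and an independent family, we conclude that $\chi$ is not constant on the products of $x_1,\dots,x_{25}$.
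\end{proof}

\section{Finite groups and torsion-free groups}

Propositions \ref{prop:finite} and \ref{prop:torsionfree} follow by restricting and by pulling back the $5$-coloring of Section \ref{sec:proof}.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
If $g$ and $h$ are independent uniformly random elements of $G_n$, then $\bar g$ and $\bar h$ are independent and uniform in $V_n$. By Lemma \ref{lem:group}(2), $g$ and $h$ can only commute if $\bar g=0$, $\bar h=0$ or $\bar g=\bar h$. Each of these events has probability $2^{-n}$.

Now restrict the $5$-coloring to $G_n$. Since $N$ is a color class, Theorem \ref{thm:main}(1) shows that the products of $x_1,\dots,x_8\in G_n$ are monochromatic exactly when every $x_i$ lies in $G_n\cap N$. This is an abelian subgroup of index $2^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsionfree}]
We repeat the construction of $G$, counting arcs in $\Z$ rather than modulo $2$. Consider pairs $(a,f)$, where $a\in V$ and $f:V\times\N\to\Z$ has finite support, with the multiplication
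\[
(a,f)(a',f')=(a+a',\,f+a\cdot f'),\qquad (a\cdot f')(v,s)=f'(v+a,s).
\]
Let $\widetilde G$ be the subgroup generated by the pairs $(e_s,1_{\{(0,s)\}})$. Reduction modulo $2$ gives a surjective homomorphism $q:\widetilde G\to G$. The subgroup $\widetilde N=q^{-1}(N)$ consists of the elements with $a=0$, so it is torsion-free and abelian, with quotient $V$. In particular $\widetilde G$ is metabelian.

If $(a,f)\in\widetilde G$ and $a(s)=1$, then by \eqref{eq:parity} the homomorphism $\widetilde G\to\Z$ given by $\sum_v f(v,s)$ takes an odd value at $(a,f)$. So elements outside $\widetilde N$ also have infinite order, and $\widetilde G$ is torsion-free. Since $q(FC(\widetilde G))\subseteq FC(G)\subseteq N$, the group $\widetilde G$ is sufficiently non-commutative. Finally, color $x\in\widetilde G$ by the color of $q(x)$. Any eight elements with monochromatic products then lie in $\widetilde N$.
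\end{proof}

\section{Questions}\label{sec:questions}

We close with three problems. For amenable groups, Question \ref{q:BM} has a positive answer when $k=2$ and a negative answer when $k\geq 8$. Our argument spends six elements on the vertices of $K_{3,3}$, one on $z$, and one on the slack in Claim \ref{claim:three}, and we have no reason to think that this is optimal.

\begin{question}
What is the least $k$ for which Question \ref{q:BM} has a negative answer in some amenable group?
\end{question}

The group $G$ is not finitely generated. Our coloring can be pulled back to a free group of infinite rank, but there it only forces a monochromatic tuple into the preimage of $N$, which is far from abelian.

\begin{question}
Is there a finitely generated, sufficiently non-commutative group for which Question \ref{q:BM} has a negative answer? Is the free group of rank two such a group?
\end{question}

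Finally, the proof leans heavily on the infinite abelian quotient $V$. It gives no information in the setting of \cite{BCRZ}, where there are no non-trivial finite-dimensional unitary representations.

\begin{question}
Let $\Gamma$ be a countably infinite, minimally almost periodic, amenable group. Does every subset of $\Gamma$ with positive upper density along a two-sided F{\o}lner sequence contain, for every $k$, all the products of some $x_1,\dots,x_k$ whose products are distinct?
\end{question}

\end{document}
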